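\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cir}{\Gamma_0}
\newcommand{\clus}{\overline\Gamma_0}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\An}{\mathcal A_n}
\newcommand{\acon}{{\rm AREA}_{0,n^2}}
\newcommand{\mar}{\theta_{\rm RG}^{\rm MAX}}
\newcommand{\INT}{{\rm INT}}
\newcommand{\cen}{{\rm cen}}
\newcommand{\IRR}{{\rm IRR}}
\newcommand{\BR}{{\rm BR}}
\newcommand{\SW}{{\rm SW}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{Phase separation in random cluster models:\\ a short proof of circuit regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

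\begin{abstract}
Condition a subcritical planar random cluster model to contain an open circuit that surrounds the origin and traps area at least $n^2$. Hammond proved that, once the circuit is centred, the largest gap between its regeneration sites has an exponential tail beyond the scale $\log n$. We give a short proof of this theorem, for the circuit and for its open cluster. We cut the circuit at two vertices of the convex hull of a set of regeneration sites, and close it again along two sides of a flat triangle. No area is lost, so the comparison with the conditioning event is a single use of the FKG inequality.
\end{abstract}

\section{Introduction}

When one phase of a planar spin system is forced to occupy a large area inside another, it forms a droplet. A standard model for the droplet boundary is an open circuit in a subcritical random cluster model, conditioned to enclose a large area. On the macroscopic scale this circuit follows the Wulff curve. Hammond \cite{h3} showed that it is also regular on small scales: it splits, at sites where it does not backtrack, into pieces of at most logarithmic size. His bounds on the local roughness of the droplet \cite{h1,h2} rest on this theorem. Our purpose is to prove it more simply.

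We begin with the model. The random cluster measure on a finite graph, with parameters $p=1-e^{-2\beta}$ and $q\ge1$, gives a configuration a factor $p$ for each open edge, $1-p$ for each closed edge and $q$ for each open cluster. Let $\hat\beta_c$ be the supremum of those $\beta$ for which, in a box of $\Z^2$ with wired boundary, the probability that the centre is joined to the boundary decays exponentially in the size of the box. By \cite{bdc}, this is the critical value $\frac12\log(1+\sqrt q)$. Throughout, $0<\beta<\hat\beta_c$, and $P$ is the unique infinite-volume measure on $\Z^2$.

\begin{definition}
Paths, circuits and clusters are regarded as unions of closed edges in $\R^2$, and paths and circuits are self-avoiding. The region enclosed by a circuit $\Gamma$ is $\INT(\Gamma)$. We write $\cir$ for the outermost open circuit enclosing the origin, if there is one, and $\clus$ for its open cluster. Set $\An=\{|\INT(\cir)|\ge n^2\}$.
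\end{definition}

\subsection{The Wulff shape and the centre of a circuit}

\begin{definition}
The inverse correlation length is $\xi(x)=-\lim_k k^{-1}\log P(0\leftrightarrow\lfloor kx\rfloor)$. Let
$$\K=\{t\in\R^2: t\cdot y\le\xi(y)\text{ for all }y\in\R^2\}.$$
The Wulff shape $\W$ is the dilate of $\K$ of unit area.
\end{definition}

\begin{definition}
The centre $\cen(\Gamma)$ is the point $z\in\Z^2$ that minimizes the Hausdorff distance $d_H(\Gamma,z+n\partial\W)$. Ties are broken by a fixed rule that commutes with translations, such as the lexicographic one. Set $\acon=\An\cap\{\cen(\cir)=0\}$.
\end{definition}

\subsection{Radial regeneration sites}

Write $\angle(x,y)\in[0,\pi]$ for the angle between two vectors, and $z^\perp$ for the counterclockwise quarter-turn of $z$. Let $\tau(z)$ be the counterclockwise unit tangent to $\partial\W$ at its point in the direction of $z$. Fix any constants $q_0>0$ and $c_0$ such that
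\begin{equation}\label{eqq}
\sup_{z\ne0}\angle\big(\tau(z),z^\perp\big)\le\pi/2-4q_0,\qquad 0<c_0<q_0/2 .
\end{equation}
Every choice permitted in \cite{h3} satisfies (\ref{eqq}).

\begin{definition}
Let $\Gamma$ be $\cir$ or $\clus$. A vertex $v$ of $\Gamma$ is a regeneration site if, for every $w\in\Gamma\setminus\{v\}$ in the closed sector of points at angle at most $c_0$ from $v$, the vector $w-v$ makes an angle at most $\pi/2-q_0$ with $v^\perp$ or with $-v^\perp$. We write $\mar(\Gamma)$ for the supremum of the angles of sectors with apex $0$ that contain no regeneration site.
\end{definition}

\subsection{Statement of the result}

\begin{theorem}\label{thm}
Let $q\ge1$ and $\beta<\hat\beta_c$. There exist $c,C>0$ such that, for $n\ge2$ and $u\ge C\log n$,
$$P\Big(\mar(\cir)>u/n\ \Big|\ \acon\Big)\le e^{-cu}.$$
The same bound holds with $\clus$ in place of $\cir$.
\end{theorem}

The first assertion is Theorem 1.1 of \cite{h3}. The second is its cluster version, Theorem 1.2 there, for the centred conditioning. We do not discuss the extension to an exactly prescribed area, which \cite{h3} takes from \cite{h1}.

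\subsection{Related work and the present approach}

Alexander \cite{alexcube} excluded bottlenecks of more than logarithmic size in the conditioned circuit. Hryniv and Ioffe \cite{hi} obtained a renewal structure for self-avoiding polygons under an area constraint. For point-to-point connections, the renewal structure is due to Campanino, Ioffe and Velenik \cite{ci,civ}; see \cite{dm} for a recent alternative. The only earlier proof of Theorem \ref{thm} that we know is that of \cite{h3}.

We keep Hammond's plan. One first rules out macroscopic gaps. One then replaces a section of the circuit that contains the largest gap, choosing the section so that its chord is nearly tangential and the circuit strays little beyond the chord. Three changes shorten the argument.
\begin{itemize}
\item The replacement in \cite{h3} loses area, which has to be recovered by a second, global surgery that shifts half of the configuration. We push the new section outwards instead. If the gap has size $D$ and the chord has length at least $MD$, a push of order $D$ restores all the area, and costs only $O(D/M)$ in the exponent. Neither the second surgery nor any resampling operation is needed.
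\item The endpoints of the section are found in \cite{h3} by an alternating search procedure. Here they are two vertices of a convex hull. (Hulls are used to study local roughness in \cite{alexcube,h1}.)
\item We use cones in logarithmic polar coordinates. The fact that a cone point of one piece is a regeneration site of the whole circuit, which takes long trigonometric estimates in \cite{h3}, becomes the triangle inequality.
\end{itemize}
No result of \cite{h1,h2,h3} is used.

\subsection{The structure of the paper}

Section \ref{sectools} lists the results that we quote, and derives some estimates on point-to-point connections. These estimates are of a standard kind; we prove them because we need cones of a prescribed aperture. Section \ref{secmac} rules out macroscopic gaps. Section \ref{secproof} contains the surgery, and uses only the definitions and statements of the earlier sections.

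\section{Notation and tools}\label{sectools}

\subsection{Notation and quoted results}

We write $B_r(x)$ for the closed Euclidean ball, $B_r=B_r(0)$, and $x\wedge y=x^\perp\cdot y$. The closed sector with apex $0$ that runs counterclockwise from $x$ to $y$ is $A_{x,y}$. The area swept by an oriented path $\gamma$ is $\SW(\gamma)=\frac12\int_\gamma z\wedge dz$. For a counterclockwise circuit, this is the enclosed area. The \emph{length} of a subset of $\R^2$ means its one-dimensional Hausdorff measure for the norm $\xi$, and $\sigma$ is the length of $\partial\W$. A \emph{network} is a connected finite union of line segments. Positive constants $c,C$ may change from line to line.

The measure $P$ is invariant under lattice symmetries and satisfies the FKG inequality. It has bounded energy: given all other edges, the probability that an edge is open is bounded away from $0$ and $1$. We also use the following results.

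\step{Connectivity} \cite[Theorems A and B]{civ}. The function $\xi$ is a norm, analytic away from $0$. The curve $\partial\K$ is analytic and strictly convex. For $x\in\Z^2\setminus\{0\}$,
\begin{equation}\label{eqoz}
c|x|^{-1/2}e^{-\xi(x)}\le P(0\leftrightarrow x)\le e^{-\xi(x)},
\end{equation}
the upper bound being the usual consequence of FKG and subadditivity.

\step{Ratio weak mixing} \cite[Theorem 3.4]{alexmix}. There are $C,\lambda>0$ such that, if $F$ and $F'$ depend on edge sets with vertex sets $V$ and $V'$, then
\begin{equation}\label{eqmix}
\Big|\frac{P(F\cap F')}{P(F)P(F')}-1\Big|\le C\sum_{z\in V,\,z'\in V'}e^{-\lambda|z-z'|}
\end{equation}
whenever the right-hand side is less than one.

\step{Two classical facts about length.} Length is lower semicontinuous under Hausdorff convergence of compact connected sets (Go\l\k{a}b's theorem \cite[Theorem 4.4.17]{at}). If a bounded open set has area at least one, then its boundary has length at least $\sigma$, with equality only if the set is a translate of $\W$ up to a null set (Wulff's theorem \cite{fm}). In the latter, normals may be exchanged for tangents because $\xi$ is invariant under a quarter-turn.

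\subsection{Decorrelation of regions that touch at a point}

\begin{lemma}\label{lemdec}
Let $V\subset\R^2$ consist of one or two points, and let $\kappa>0$. Suppose that $U,U'\subseteq\R^2$ satisfy $|z-z'|\ge\kappa\, d(z,V)$ for all $z\in U$ and $z'\in U'$. If the increasing events $F$ and $F'$ depend on the edges in $U$ and in $U'$ respectively, then $P(F\cap F')\le C_\kappa P(F)P(F')$.
\end{lemma}
\begin{proof}
Let $F_r\supseteq F$ be the event that $F$ holds once all edges within distance $r$ of $V$ are opened. It does not depend on those edges. For a large constant $r=r(\kappa)$, (\ref{eqmix}) therefore gives $P(F_r\cap F')\le2P(F_r)P(F')$. By bounded energy, $P(F_r)\le C_\kappa P(F)$.
\end{proof}

\subsection{Straight cones and spiral cones}

Let $t\in\partial\K$, and let $\nu(t)$ be the outer normal there. We have $t\cdot y\le\xi(y)$ for all $y$. For $y\ne0$, equality holds exactly when $y$ points along $\nu(t)$, that is, when $t=\nabla\xi(y)$. By (\ref{eqq}), $\angle(\nu(t),t)\le\pi/2-4q_0$. Since $\K$ is invariant under a quarter-turn,
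\begin{equation}\label{eqdual}
\nabla\xi(\tau(z))\ \text{ is a positive multiple of }\ z^\perp .
\end{equation}
We set $t_{x,y}=\nabla\xi(y-x)$ and
$$Y_t=\big\{y:\angle(y,t)\le\pi/2-\tfrac74q_0\big\}\cup\{0\},\qquad v\pm Y_t=(v+Y_t)\cup(v-Y_t).$$
We call $t\cdot z$ the \emph{level} of $z$. All estimates below are uniform in $t$.

Since $q_0\le\pi/8$, the convex cone $Y_t$ has half-aperture at least $\pi/4+\pi/32$. So it contains $B_2(ke)$ for some axial unit vector $e$ and a constant integer $k$. Walking from $0$ to $ke$, and then along a staircase close to $[ke,y]$, gives the following.
\begin{itemize}
\item[(L)] If $y\in\Z^2$ and $B_2(y)\subseteq Y_t$, then $0$ is joined to $y$ by a lattice path in $Y_t$ that has at most $C|y|$ edges, and on which $\|\cdot\|_\infty\le\max\{\|y\|_\infty,k\}$.
\end{itemize}

\begin{definition}
For non-zero $v,w\in\R^2$, write $v\sim w$ if
$$\big|\log|v|-\log|w|\big|\le\cot\big(\tfrac32q_0\big)\,\angle(v,w).$$
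A vertex $v$ of $\clus$ is a renewal site if $0\notin\clus$ and $v\sim w$ for all $w\in\clus$. Let $\Theta$ be the largest angle between consecutive renewal sites, with $\Theta=2\pi$ if there are fewer than two.
\end{definition}

\begin{lemma}\label{lemspiral}
\begin{itemize}
\item[(i)] A renewal site is the only point of $\clus$ on its ray from $0$, and is a regeneration site of both $\cir$ and $\clus$.
\item[(ii)] If $w\in v\pm Y_t$, and $\angle(t,z^\perp)\le q_0/4$ for all $z\in[v,w]$, then $v\sim w$.
\item[(iii)] If $v\sim a$, $a\sim w$ and $\angle(v,w)=\angle(v,a)+\angle(a,w)$, then $v\sim w$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The first claim is immediate. Since $\cir$ meets every ray, the site lies on $\cir$. Suppose that $v\sim w$ and $0<\angle(v,w)\le c_0$, with $w$ counterclockwise of $v$, say. Join $v$ to $w$ by an arc of a logarithmic spiral. Its tangent at $z$ is within angle $\pi/2-\frac32q_0$ of $z^\perp$, hence within $\pi/2-q_0$ of $v^\perp$. By integration, so is $w-v$.

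(ii) At each of its points $z$, the segment makes an angle at most $\pi/2-\frac32q_0$ with $z^\perp$. So $|d\log|z||\le\cot(\frac32q_0)\,|d\arg z|$ along it.

(iii) This is the triangle inequality.
\end{proof}

By (i), it suffices to prove Theorem \ref{thm} with $\Theta$ in place of $\mar$.

\subsection{Point-to-point connections}

The next two lemmas follow the method of \cite{ci} and \cite[Section 2]{civ}: coarse-grain the cluster, and then modify it locally. Let $\CC$ be the open cluster of the origin.

\begin{lemma}\label{lemskel}
For each $\epsilon>0$ there is $K$ such that, for all $\ell>0$, with probability at least $1-e^{-(1-\epsilon)\ell}$ there is a network $T$ of length at most $\ell$ with $d_H(T,\CC)\le K$.
\end{lemma}
\begin{proof}
In this proof, distances are measured by $\xi$. Let $s$ be the length of an edge, let $k$ be large, and put $k'=k+\sqrt k+s$. Start from $x_0=0$. Given $x_0,\dots,x_i$, let $V_i$ be the set of sites within $k+\sqrt k$ of one of them. Call a site of $\CC$ a candidate if an open path avoiding $V_i$, its arm, runs from that site to distance at least $k$. Take the least $j\le i$ for which some candidate is within $k'$ of $x_j$. Let $x_{i+1}$ be such a candidate, and join it to its parent $x_j$ by a segment. Stop when there is no such $j$.

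Suppose that the process stops at $x_N$. After its last visit to $V_N$, an open path from $0$ cannot travel distance $k+s$. So the tree that we have built is within a bounded Hausdorff distance of $\CC$. Its length is at most $Nk'$.

The set of candidates shrinks as $i$ grows, so the indices of the parents do not decrease. There are thus at most $4^m(Ck^2)^m$ possible sequences $x_1,\dots,x_m$. Fix one, and stop each arm when it first reaches distance $k$. Each arm exists with probability at most $Ck^2e^{-k}$, by (\ref{eqoz}). It lies in a deterministic set of $O(k^2)$ sites, at distance at least $\sqrt k-s$ from the sets of the earlier arms. So (\ref{eqmix}) decouples the arms at the cost of a factor $2$ each, and $P(N\ge m)\le(Ck^4e^{-k})^m$. Take $m=\lceil\ell/k'\rceil$, with $k$ large.
\end{proof}

\begin{definition}
A vertex $v$ of a connected union of edges $S$ is a $t$-cone point of $S$ if $S\subseteq v\pm Y_t$. Let $\IRR_t(a,b)$ be the increasing event that some connected union of open edges contains $a$ and $b$, and has no $t$-cone point with level in $(t\cdot a,t\cdot b)$.
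\end{definition}

\begin{lemma}\label{lemgap}
There are $c,C>0$ such that $P\big(\IRR_t(a,b)\big)\le Ce^{-(1+c)\,t\cdot(b-a)}$ for all $t\in\partial\K$ and $a,b\in\Z^2$.
\end{lemma}
\begin{proof}
We may take $a=0$ and assume that $h=t\cdot b$ is large. On $\IRR_t(0,b)$, the cluster $\CC$ itself has no cone point with level in $(0,h)$, because such a point would belong to every connected subset containing $0$ and $b$.

\step{Approximate cone points.} By compactness, we may fix $\delta\in(0,1/2)$ so that $t\cdot y\ge(1-2\delta)\xi(y)$ implies $\angle(y,\nu(t))\le q_0$, and hence $\angle(y,t)\le\pi/2-3q_0$. Set $\epsilon=\delta/12$. By Lemma \ref{lemskel}, outside an event of probability $e^{-(1+\epsilon/3)h}$, there is a network $T$ of length at most $(1+\epsilon)h$ with $d_H(T,\CC)\le K$. Let $\Omega$ be the part of $\IRR_t(0,b)$ on which $T$ exists. Adding two short segments, we may assume that $T$ contains $0$ and $b$ and has length at most $(1+2\epsilon)h$.

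Let $\mu$ be the image of length on $T$ under $z\mapsto t\cdot z$. Since $|t\cdot y|\le\xi(y)$, the measure $\mu$ dominates Lebesgue measure on $[0,h]$, and the difference has mass at most $2\epsilon h$. Call a level in $[0,h]$ good if $\mu(J)\le(1+\delta)|J|$ for every interval $J$ containing it. By the Hardy--Littlewood maximal inequality, the other levels have measure at most $6\epsilon h/\delta=h/2$.

Let $v\in T$ have a good level, and let $w\in T$. A simple path in $T$ from $v$ to $w$ has some length $\ell$ and covers an interval $J$ of levels. Then $\ell\le(1+\delta)|J|$ and $2|J|\le\ell+|t\cdot(w-v)|$. Hence $|t\cdot(w-v)|\ge(1-2\delta)\ell\ge(1-2\delta)\xi(w-v)$. So a vertex $v'$ of $\CC$ nearest to $v$ satisfies
$$\CC\subseteq v'+Z,\qquad\text{where}\quad Z=\{y:|t\cdot y|\ge(1-2\delta)\xi(y)\}+B_{2K+1}.$$
By the choice of $\delta$, there are large integer constants $R$ and $R'\ge 2R$ with the following property. For $y\in Z$, one of $Y_t$ and $-Y_t$ contains $B_2(y)$ if $|y|\ge R$, and contains $B_{2R}(y)$ if $|y|\ge R'$.

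For each $\omega\in\Omega$, use well-spaced good levels to select $m=\lfloor ch\rfloor$ vertices $v_1,\dots,v_m$ of $\CC$ with $\CC\subseteq v_i+Z$. We take them to have levels in $(0,h)$, and to be more than $4R'$ from each other and from $0$ and $b$. Put $Q_i=v_i+[-R,R]^2$.

\step{Making them exact.} For $I\subseteq\{1,\dots,m\}$, define $\omega^I$ by doing the following for each $i\in I$. Close every edge that touches $Q_i$, except the edges of $\CC$ that leave $Q_i$. Then, using (L), open a path in $Q_i\cap(v_i\pm Y_t)$ from $v_i$ to each vertex of $\CC\cap\partial Q_i$.

The new cluster of $0$ contains $b$ and agrees with $\CC$ outside these squares. By the choice of $R$ and $R'$, each $v_i$ with $i\in I$ is a cone point of it. Conversely, each of its cone points $v$ with level in $(0,h)$ is within $R'$ of such a $v_i$. Otherwise $v$ would lie in $\CC$ and all the modified squares would lie in $v\pm Y_t$, making $v$ a cone point of $\CC$.

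Thus $\omega^I$ determines $|I|$, and locates each modified square up to a bounded error. So it arises from at most $C_*^{|I|}$ pairs $(\omega,I)$, for a constant $C_*$. Restrict all configurations to a finite box that is large enough for these operations. By bounded energy, $P(\omega^I)\ge c_*^{|I|}P(\omega)$ for a constant $c_*>0$. Therefore
$$(1+c_*/C_*)^mP(\Omega)\le\sum_{\omega\in\Omega}\sum_IC_*^{-|I|}P(\omega^I)\le P(0\leftrightarrow b)\le e^{-h},$$
which proves the lemma.
\end{proof}

\begin{definition}
For distinct $x,y\in\Z^2$ and $t=t_{x,y}$, a bridge from $x$ to $y$ is an open path $\gamma$ from $x$ to $y$ in $\Delta=(x+Y_t)\cap(y-Y_t)$ with $\SW(\gamma)\ge\frac12x\wedge y$. Let $\BR(x,y)$ be the event that a bridge exists.
\end{definition}

We will use bridges when $t_{x,y}$ is within angle $q_0$ of both $x^\perp$ and $y^\perp$. Every non-zero vector of $Y_t$ then has a positive inner product with $x^\perp$ and $y^\perp$. So, apart from its endpoints, the bridge lies in the interior of $A_{x,y}$.

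\begin{lemma}\label{lembr}
If $L=|y-x|$ is large, then $P\big(\BR(x,y)\big)\ge L^{-C}e^{-\xi(y-x)}$.
\end{lemma}
\begin{proof}
The half-turn $z\mapsto x+y-z$ preserves $P$ and $\Delta$. Followed by reversal of the path, it changes the sign of $\SW(\gamma)-\frac12x\wedge y$. So the area condition costs at most a factor $2$, and we may ignore it. (Symmetry is used similarly for directed walks in \cite[Section 2]{dp}.)

Let $r$ be a large constant times $\log L$. Choose sites $a,b$ within distance $1$ of $[x,y]$, at distance $O(r)$ from $x$ and $y$ respectively, such that $B_{r+2}(a)\cup B_{r+2}(b)\subseteq\Delta$. Put $h=t\cdot(b-a)$. Then $\xi(b-a)-C\le h\le\xi(y-x)$, and (\ref{eqoz}) gives $P(a\leftrightarrow b)\ge cL^{-1/2}e^{-h}$.

Suppose that $a\leftrightarrow b$, and consider the cone points of the common cluster with level in $(t\cdot a,t\cdot b)$. The case that there are none has probability at most $Ce^{-(1+c)h}$. If $v$ is the lowest, then $v\in a+Y_t$, the event $\IRR_t(a,v)$ is realized inside $v-Y_t$, and $v\leftrightarrow b$ inside $v+Y_t$. By Lemmas \ref{lemdec} and \ref{lemgap}, this has probability at most $Ce^{-h-c|v-a|}$. The sum over $|v-a|>r$ is at most $L^{-1}e^{-h}$. The same holds for the highest cone point $v'$ and the site $b$.

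A path in the cluster from $v$ to $v'$ stays in $(v+Y_t)\cap(v'-Y_t)$. Hence there are deterministic $v\in B_r(a)$ and $v'\in B_r(b)$ that are joined in $\Delta$ with probability at least $L^{-1}e^{-h}$. By (L), we may join $x$ to $v$ and $v'$ to $y$ in $\Delta$ by opening $O(r)$ edges. By FKG and bounded energy, this costs a factor $L^{-C}$.
\end{proof}

\section{The absence of macroscopic gaps}\label{secmac}

Let $N_\eta$ be the closed $\eta n$-neighbourhood of $n\partial\W$, and set
$$G_\eta=\An\cap\{\clus\subseteq N_\eta\}\cap\{\Theta\le\eta\}.$$

\begin{prop}\label{propmac}
For each $\eta>0$ there is $c>0$ such that $P(G_\eta\mid\acon)\ge1-e^{-cn}$ for large $n$. Moreover, $P(\An)\le Cn^2P(\acon)$ for large $n$.
\end{prop}

The first two steps of the proof are the Wulff construction, carried out by compactness in the manner of \cite{cerf,ks}. They show that the conditioning costs about $e^{-\sigma n}$ and confines the cluster to a thin annulus. In the third, Lemma \ref{lemgap} shows that a sector without renewal sites carries a further exponential cost.

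\begin{proof}
For large $m$ and $\rho\in[1,2]$, let $z_j$ be a site nearest to the point of $\rho n\partial\W$ with argument $2\pi j/m$, with indices taken modulo $m$. Let $n$ be large. Since $\partial\W$ is smooth, the polygon $z_0z_1\cdots z_{m-1}$ contains $(1-Cm^{-2})\rho n\W$. By (\ref{eqdual}), $t_{z_j,z_{j+1}}$ is within angle $C/m$ of $z_j^\perp$ and $z_{j+1}^\perp$.

\step{The cost of the conditioning.} Fix $\rho>1$ and then $m$ large. Bridges from each $z_j$ to $z_{j+1}$ form a circuit around $0$. Its area is at least that of the polygon, which exceeds $n^2$. The polygon has length at most $\rho\sigma n+Cm$. By FKG and Lemma \ref{lembr}, and since $\rho>1$ is arbitrary,
\begin{equation}\label{eqlow}
P(\An)\ge e^{-\sigma n-o(n)}.
\end{equation}

\step{Confinement and centring.} We claim that for each $\alpha>0$ there is $\epsilon>0$ with the following property. If a network has length at most $\sigma+\epsilon$, and its $\epsilon$-neighbourhood contains a Jordan curve enclosing area at least one, then the network is within Hausdorff distance $\alpha$ of a translate of $\partial\W$.

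If not, take counterexamples with $\epsilon\to0$. After translation, a subsequence converges to a compact connected set $T$, whose length is at most $\sigma$ by Go\l\k{a}b's theorem. Let $E$ be the union of the bounded components of $\R^2\setminus T$. Each point of the unbounded component is eventually outside the Jordan curves, so $|E|\ge1$ by Fatou's lemma. Since $\partial E\subseteq T$, Wulff's theorem shows that $T$ contains a translate of $\partial\W$. Being connected and having no length to spare, $T$ equals this translate. This contradiction proves the claim.

On $\An$, the circuit $\cir$ contains a site $(j,0)$ with $j\ge1$, and has diameter at least $j$. By (\ref{eqoz}), the case $j>n^2$ has probability at most $e^{-cn^2}$. Apply Lemma \ref{lemskel}, with $\ell=(\sigma+\epsilon)n$ and a small enough error parameter, to the cluster of each $(j,0)$ with $j\le n^2$. By the claim, outside an event of probability $e^{-(\sigma+c)n}$, the event $\An$ implies that $\clus\subseteq z+N_{2\alpha}$ for some $z\in\R^2$.

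For small $\alpha$ this annulus has area less than $n^2$, so $\cir$ surrounds its hole. Hence $d_H(\cir,z+n\partial\W)\le C\alpha n$, and so $|\cen(\cir)-z|\le C\alpha n$. Using (\ref{eqlow}), we conclude that, for each $\eta>0$, there is $c>0$ such that
\begin{equation}\label{eqconf}
P\Big(\clus\subseteq\cen(\cir)+N_\eta,\ \cen(\cir)\in\INT(\cir)\ \Big|\ \An\Big)\ge1-e^{-cn}.
\end{equation}
On this event, $\cen(\cir)$ takes one of $O(n^2)$ values, and translation by $-\cen(\cir)$ produces a configuration in $\acon$. Thus $P(\An)\le Cn^2P(\acon)$. In particular, (\ref{eqlow}) and (\ref{eqconf}) remain true with $\acon$ in place of $\An$.

\step{A sector without renewal sites.} Take $\rho=1$. We will show that, for each large $m$ and all small enough $\eta$, there is $c>0$ such that, for every $i$,
\begin{equation}\label{eqsector}
P\big(\An,\ \clus\subseteq N_\eta,\ A_{z_i,z_{i+1}}\text{ contains no renewal site}\big)\le e^{-(\sigma+c)n}.
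\end{equation}
This will complete the proof, since $\Theta\le4\pi/m$ if all $m$ sectors contain a renewal site.

Let $g=\lfloor\sqrt\eta\,n\rfloor$, $Q_j=z_j+[-g,g]^2$ and $z_j'=z_j+(g,0)$. Let $E_j$ be the union of those edges in $N_\eta\cap A_{z_j,z_{j+1}}$ that are contained in none of the squares. For small $\eta$, every edge in $N_\eta$ lies in a square or in some $E_j$, and every point of $E_j$ is at angle at least $c\sqrt\eta$ from $z_j$ and $z_{j+1}$. On the event in (\ref{eqsector}), $\cir$ contains a crossing of $E_j$ from $Q_j$ to $Q_{j+1}$. Every component of $\clus\cap E_j$ touches one of these two squares. So
$$S_j=(\clus\cap E_j)\cup\partial Q_j\cup\partial Q_{j+1}$$
is connected and contains $z_j'$ and $z_{j+1}'$.

Let $t=t_{z_i,z_{i+1}}$. Suppose that $S_i$ has a $t$-cone point $v$ with level strictly between those of $z_i'$ and $z_{i+1}'$. By convexity, $Q_i\subseteq v-Y_t$ and $Q_{i+1}\subseteq v+Y_t$. The crossing must then pass through $v$, so $v\in\clus\cap E_i$. Let $w\in\clus$. If $w\in A_{z_i,z_{i+1}}$, then $w\in v\pm Y_t$, and $v\sim w$ by Lemma \ref{lemspiral}(ii). Otherwise $\angle(v,w)\ge c\sqrt\eta$. Since $v,w\in N_\eta$, (\ref{eqq}) gives
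$$\big|\log|v|-\log|w|\big|\le\cot(4q_0)\angle(v,w)+C\eta,$$
and again $v\sim w$ if $\eta$ is small. So $v$ would be a renewal site, which is excluded.

Thus, once $\partial Q_j\cup\partial Q_{j+1}$ is opened, the edges of $E_j$ realize $z_j'\leftrightarrow z_{j+1}'$, and for $j=i$ they realize $\IRR_t(z_i',z_{i+1}')$. The opening costs a factor $e^{Cg}$ for each $j$. The sets $E_j$ are at distance of order $n$ from one another. By (\ref{eqmix}), (\ref{eqoz}) and Lemma \ref{lemgap}, the probability in (\ref{eqsector}) is at most
$$C2^m\exp\Big\{Cmg-\sum_j\xi(z_{j+1}-z_j)-\frac{cn}m\Big\}\le C2^m\exp\Big\{-n\Big(\sigma+\frac cm-\frac C{m^2}-Cm\sqrt\eta\Big)\Big\},$$
where we applied Wulff's inequality to the polygon. Here $c$ and $C$ do not depend on $m$ or $\eta$. Taking $m$ large and then $\eta$ small gives (\ref{eqsector}).
\end{proof}

\section{The largest gap between regeneration sites}\label{secproof}

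Suppose that the largest gap between renewal sites has size $D$. We will find renewal sites $x$ and $y$ on either side of it such that the chord $[x,y]$ is nearly tangential and much longer than $D$, and such that the circuit goes at most $O(D)$ beyond the chord. Because of the gap, the section of the circuit from $x$ to $y$ costs $\xi(y-x)+cD$ in the exponent. Two bridges that meet at height $O(D)$ above the chord trap at least as much area, and are cheaper.

\begin{proof}[Proof of Theorem \ref{thm}]
We will fix a large constant $M$ and then a small $\eta$. Until then, constants depend on neither. We write $o(1)$ for a quantity that tends to zero as $\eta\to0$ with $M$ fixed, uniformly in $n$ and in the configuration. We take $n$ large and $u\ge C\log n$.

Consider a configuration in ${\rm BAD}=G_\eta\cap\{\Theta>u/n\}$, and put $D=n\Theta$, so that $u<D\le\eta n$. Let $a$ and $b$ be consecutive renewal sites, in counterclockwise order, with $\angle(a,b)=\Theta$. From the definition of $\sim$,
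\begin{equation}\label{eqdist}
|v-w|\le C_1n\,\angle(v,w)\qquad\text{whenever }v,w\in N_\eta\text{ and }v\sim w .
\end{equation}
In particular, every point of $\clus$ is within $C_1D$ of a renewal site.

\step{The choice of the chord.} Let $H$ be the convex hull of the renewal sites. Then $d_H(H/n,\W)=o(1)$. It follows that each side of $H$ has length $o(1)n$, and has direction $\tau(v)+o(1)$, where $v$ is either endpoint. Indeed, along any sequence with $\eta\to0$, a limit of sides of $H/n$ lies in $\W$ and on the limit of their supporting lines. That line supports $\W$, so it is a tangent line and meets $\W$ in one point.

Going counterclockwise, let $x$ be the last vertex of $H$ whose argument is at or before that of $a$. Let $y$ be the first vertex after $x$ for which $L=|y-x|\ge MD$. Both are renewal sites. No vertex lies strictly between $a$ and $b$, so $A_{a,b}\subseteq A_{x,y}$.

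We have $L\le MD+o(1)n=o(1)n$. So all the sides from $x$ to $y$ have direction $\tau(x)+o(1)$, and so does $y-x$. Put $t=t_{x,y}$. By (\ref{eqdual}),
\begin{equation}\label{eqt}
\angle(t,w^\perp)=o(1)\qquad\text{for all }w\in A_{x,y}\setminus\{0\}.
\end{equation}
The component of $b-a$ along $a^\perp$ is $|b|\sin\Theta\ge cD$, and $|b-a|\le C_1D$. Hence
\begin{equation}\label{eqab}
t\cdot(b-a)\ge cD .
\end{equation}

\step{The area under the old section.} The vertices of $H$ strictly between $x$ and $y$ are within $MD$ of $x$, in direction $\tau(x)+o(1)$. So they are within $o(1)MD\le D$ of the line through $x$ and $y$. The remaining vertices lie on the origin's side of this line. Hence $\cir$ goes at most $C_2D$ beyond the line, where $C_2=C_1+1$.

The line is at a distance $d\ge cn$ from the origin, and $x\wedge y=dL$. So the part of $\INT(\cir)$ in $A_{x,y}$ lies in a triangle of area
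$$\tfrac12dL\,(1+C_2D/d)^2\le\tfrac12x\wedge y+2C_2DL .$$
The circuit meets the boundary of $A_{x,y}$ only at $x$ and $y$. Its other arc therefore realizes the following increasing event.
\begin{itemize}
\item[$F$:] There is an open path $\gamma$ from $y$ to $x$ that meets $A_{x,y}$ only at its endpoints and satisfies $\SW(\gamma)\ge n^2-\frac12x\wedge y-2C_2DL$.
\end{itemize}
From now on, fix a quadruple $\mathbf x=(x,a,b,y)$ that arises in this way. It determines $D$, $L$, $t$ and $F$. Let ${\rm BAD}_{\mathbf x}$ be the part of ${\rm BAD}$ on which it arises.

\step{The upper bound for the old section.} On ${\rm BAD}_{\mathbf x}$, the set $S=\clus\cap A_{a,b}$ is a connected union of open edges, because $\clus$ meets the boundary of this sector only at $a$ and $b$. Suppose that $S$ has a $t$-cone point $v\ne a,b$. By (\ref{eqt}) and Lemma \ref{lemspiral}(ii), $v\sim w$ for all $w\in S$, including $a$ and $b$. For $w\in\clus\setminus S$, a shortest angular arc from $v$ to $w$ passes $a$ or $b$, so $v\sim w$ by Lemma \ref{lemspiral}(iii). Then $v$ is a renewal site between $a$ and $b$, which is impossible. So $S$ realizes $\IRR_t(a,b)$.

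For $(v,v')$ equal to $(x,a)$, $(a,b)$ or $(b,y)$, the part of $\clus$ in $A_{v,v'}$ lies in the deterministic region
$$U_{v,v'}=\{w\in N_\eta\cap A_{v,v'}:\ w\sim v,\ w\sim v'\}.$$
(A pair with $v=v'$ is omitted.) Thus ${\rm BAD}_{\mathbf x}$ implies four increasing events: $x\leftrightarrow a$ in $U_{x,a}$; $\IRR_t(a,b)$ in $U_{a,b}$; $b\leftrightarrow y$ in $U_{b,y}$; and $F$. By (\ref{eqdist}), each $w\in U_{v,v'}$ is at distance at least $c\,d(w,\{v,v'\})$ from the complement of $A_{v,v'}$. So we may apply Lemma \ref{lemdec} three times. With (\ref{eqoz}), Lemma \ref{lemgap} and (\ref{eqab}), this gives
\begin{align}
P({\rm BAD}_{\mathbf x})&\le C\,e^{-t\cdot(a-x)}\,e^{-(1+c)\,t\cdot(b-a)}\,e^{-t\cdot(y-b)}\,P(F)\nonumber\\
&\le C\,e^{-\xi(y-x)-c_1D}\,P(F)\label{equp}
\end{align}
for a constant $c_1>0$, since $t\cdot(y-x)=\xi(y-x)$.

\step{The lower bound for the new section.} Move the midpoint of $[x,y]$ a distance $5C_2D$ perpendicularly to the chord, away from the origin, and let $z$ be a nearest site. The triangle $xzy$ has height at least $4C_2D$, so
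\begin{equation}\label{eqarea}
\tfrac12x\wedge z+\tfrac12z\wedge y\ge\tfrac12x\wedge y+2C_2DL .
\end{equation}
The vectors $z-x$ and $y-z$ are $\frac12(y-x)\pm h$, with $|h|\le6C_2D$. When we expand $\xi$ about $\frac12(y-x)$, the linear terms cancel. Since $L\ge MD$, we obtain, for large $M$,
\begin{equation}\label{eqtent}
\xi(z-x)+\xi(y-z)\le\xi(y-x)+C|h|^2/L\le\xi(y-x)+C_3D/M .
\end{equation}
Also, $t_{x,z}$ and $t_{z,y}$ differ from $t$ by $O(1/M)$. By (\ref{eqt}), bridges from $x$ to $z$ and from $z$ to $y$ lie, apart from their endpoints, in the interiors of $A_{x,z}$ and $A_{z,y}$. Together with the path in $F$, they form a self-avoiding circuit that winds once around the origin. By (\ref{eqarea}), it encloses area at least $n^2$. That is,
$$F\cap\BR(x,z)\cap\BR(z,y)\subseteq\An .$$
By FKG, Lemma \ref{lembr} and (\ref{eqtent}),
\begin{equation}\label{eqdown}
P(\An)\ge n^{-C}\,e^{-\xi(y-x)-C_3D/M}\,P(F).
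\end{equation}

\step{Comparison of the two bounds.} Fix $M$ large, with $C_3/M\le c_1/2$, and then $\eta$ small. Since $D>u$, (\ref{equp}) and (\ref{eqdown}) give
$$P({\rm BAD}_{\mathbf x})\le n^Ce^{-c_1u/2}P(\An).$$
There are $O(n^8)$ quadruples. Summing over them, and using both parts of Proposition \ref{propmac}, we find that
$$P\big(\Theta>u/n\ \big|\ \acon\big)\le n^Ce^{-c_1u/2}+e^{-cn}.$$
After adjusting the constants, this is at most $e^{-cu}$ for $C\log n\le u\le2\pi n$. For $u>2\pi n$ the event is empty, and increasing $C$ puts the remaining bounded values of $n\ge2$ in that case. By Lemma \ref{lemspiral}(i), both $\mar(\cir)$ and $\mar(\clus)$ are at most $\Theta$, so the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alexmix} K. S. Alexander. On weak mixing in lattice models. \emph{Probab. Theory Related Fields} 110 (1998), 441--471.

\bibitem{alexcube} K. S. Alexander. Cube-root boundary fluctuations for droplets in random cluster models. \emph{Comm. Math. Phys.} 224 (2001), 733--781.

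\bibitem{at} L. Ambrosio and P. Tilli. \emph{Topics on Analysis in Metric Spaces}. Oxford University Press, 2004.

\bibitem{bdc} V. Beffara and H. Duminil-Copin. The self-dual point of the two-dimensional random-cluster model is critical for $q\ge1$. \emph{Probab. Theory Related Fields} 153 (2012), 511--542.

\bibitem{ci} M. Campanino and D. Ioffe. Ornstein--Zernike theory for the Bernoulli bond percolation on $\Z^d$. \emph{Ann. Probab.} 30 (2002), 652--682.

\bibitem{civ} M. Campanino, D. Ioffe and Y. Velenik. Fluctuation theory of connectivities for subcritical random cluster models. \emph{Ann. Probab.} 36 (2008), 1287--1321.

\bibitem{cerf} R. Cerf. Large deviations of the finite cluster shape for two-dimensional percolation in the Hausdorff and $L^1$ metric. \emph{J. Theoret. Probab.} 13 (2000), 491--517.

\bibitem{dm} L. D'Alimonte and I. Manolescu. Near-critical Ornstein--Zernike theory for the planar random-cluster model. arXiv:2510.13648.

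\bibitem{dp} L. D'Alimonte and R. Panis. Exact cube-root fluctuations in an area-constrained random walk model. arXiv:2311.12780.

\bibitem{fm} I. Fonseca and S. M\"uller. A uniqueness proof for the Wulff theorem. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 119 (1991), 125--136.

\bibitem{h1} A. Hammond. Phase separation in random cluster models I: uniform upper bounds on local deviation. \emph{Comm. Math. Phys.} 310 (2012), 455--509.

\bibitem{h2} A. Hammond. Phase separation in random cluster models II: the droplet at equilibrium, and local deviation lower bounds. \emph{Ann. Probab.} 40 (2012), 921--978.

\bibitem{h3} A. Hammond. Phase separation in random cluster models III: circuit regularity. \emph{J. Stat. Phys.} 142 (2011), 229--276. arXiv:1001.1529.

\bibitem{hi} O. Hryniv and D. Ioffe. Self-avoiding polygons: sharp asymptotics of canonical partition functions under the fixed area constraint. \emph{Markov Process. Related Fields} 10 (2004), 1--64.

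\bibitem{ks} Y. Kovchegov and S. Sheffield. Linear speed large deviations for percolation clusters. \emph{Electron. Comm. Probab.} 8 (2003), 179--183.

\end{thebibliography}

\end{document}
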